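\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Gauss--Bonnet obstruction for $\CD(0,N)$]{A Gauss--Bonnet obstruction for the curvature-dimension condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact surface carries a distance and a measure satisfying $\CD(0,N)$ for some finite $N$ if and only if its Euler characteristic is nonnegative. No nonbranching assumption is made. The result follows from a theorem valid in all dimensions: infinite cyclic covers of compact $\CD(0,N)$ manifolds have finite first Betti number. We also bound the genus of closed orientable $\CD(K,N)$ surfaces, and show that one-ended oriented $\CD(0,N)$ manifolds have no homology in codimension one.
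\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Sturm \cite{S1,S2} and of Lott and Villani \cite{LV} uses optimal transport to express that a metric measure space has Ricci curvature at least $K$ and dimension at most $N$. It is weaker than the Riemannian condition $\RCD(K,N)$ and stronger than the measure contraction property $\MCP(K,N)$ of \cite{O,S2}. All finite-dimensional normed spaces are $\CD(0,N)$ spaces, so geodesics are allowed to branch.

The topological consequences of a Ricci curvature bound are usually obtained by passing to a covering space. This works for nonbranching spaces, where $\CD(0,N)$ is a local property and hence lifts, as shown by Bacher and Sturm \cite{BS}. Milnor's argument \cite{Mi} then shows that the fundamental group of a compact nonbranching $\CD(0,N)$ manifold has polynomial growth. Much more is known for $\RCD$ spaces, see \cite{MW,CMS} and, in dimension two, \cite{LS,BD}.

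For branching spaces these methods are not available. Rajala \cite{R2} showed that $\CD(0,N)$ is not a local property, and Magnabosco \cite{Mag} showed that $\CD(0,N)$ spaces need not have constant dimension and need not split topologically along a line. One is left with the question of what the condition alone says about topology, a case of Lott's question \cite{L} of which Riemannian theorems survive in the synthetic setting. To our knowledge it has been open even whether the closed surface of genus two can be a $\CD(0,N)$ space. Volume comparison on the surface itself cannot decide this, since every closed Riemannian manifold satisfies $\MCP(0,N)$ for large $N$.

We settle the question for compact surfaces. Let us say that a connected topological space \emph{admits} $\CD(K,N)$ if it has a complete geodesic distance inducing its topology, and a measure of full support, which together satisfy $\CD(K,N)$. Throughout the paper $1<N<\infty$, and $N$ need not be related to the topological dimension.

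\begin{theorem}\label{thm:surface}
A compact connected surface, orientable or not and possibly with boundary, admits $\CD(0,N)$ for some $N$ if and only if its Euler characteristic is nonnegative.
\end{theorem}

The obstruction comes from a statement that holds in every dimension.

\begin{theorem}\label{thm:cyclic}
Let $X$ be a compact $\CD(0,N)$ space with the homotopy type of a finite complex. Then $H_1(Y;\Q)$ is finite-dimensional for every connected infinite cyclic cover $Y$ of $X$.
\end{theorem}

\begin{corollary}\label{cor:main}
For $X$ as in Theorem \ref{thm:cyclic}, the group $\pi_1(X)$ does not surject onto the free group of rank two. If $X$ is homeomorphic to a closed oriented smooth four-manifold, its Euler characteristic and signature satisfy $\chi\ge|\tau|$.
\end{corollary}

The same method gives two further results. The first is Gromov's Betti number estimate \cite{G} for orientable surfaces. The second extends theorems of Yau \cite{Y} and of Shen and Sormani \cite{SS}. We write $\T=\R/\Z$, and say that a map into $\T$ has compact support if it vanishes outside a compact set.

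\begin{theorem}\label{thm:genus}
Let $K\le0$. The genus of a closed orientable $\CD(K,N)$ surface of diameter at most $D$ is bounded in terms of $KD^2$ and $N$.
\end{theorem}

\begin{theorem}\label{thm:open}
On a noncompact $\CD(0,N)$ space every continuous map into $\T$ with compact support is null-homotopic. In particular, if the space is an oriented $n$-manifold $X$ without boundary and with one end, then $H_{n-1}(X;\Z)=0$.
\end{theorem}

We do not prove that the covers satisfy $\CD(K,N)$. Instead we only transport mass between thin slabs of a cover that embed in $X$. For Theorem \ref{thm:cyclic} we tilt a Busemann function by a compactly supported cohomology class, and select a fundamental domain on which the tilted slabs still embed. A volume count then forces the class to vanish.

Several ingredients are borrowed. Periodic Busemann functions and tilting by closed one-forms come from Aubry--Mather theory \cite{Ba,Bu,Mat}. The use of a $1$-Lipschitz function to produce optimal transports for the quadratic cost is from Cavalletti \cite{C}. Selecting geodesics by optimizing the entropy goes back to Sturm \cite{S1} and Rajala \cite{R1}.

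Our results leave other classical restrictions undecided.

\begin{question}
Is the first Betti number of a compact $\CD(0,N)$ manifold at most $N$?
\end{question}

\begin{question}
Does a nilmanifold other than a torus admit $\CD(0,N)$?
\end{question}

\section{Preliminaries}

Our metric measure spaces $(X,\sfd,\mm)$ are complete, separable and geodesic, and $\mm$ has full support and is finite on bounded sets. Geodesics are minimizing and have constant speed. We fix $K\le0$ and put $\kappa=\sqrt{-K/N}$.

For a compactly supported probability measure $\mu=\rho\mm+\mu^s$, with $\mu^s$ singular, let
\[
\U(\mu)=\int\rho^{1-1/N}\,d\mm .
\]
This functional is weakly upper semicontinuous on measures supported in a fixed compact set \cite{S2}. If $\mu$ is concentrated on $A$, then $\U(\mu)\le\mm(A)^{1/N}$, with equality for the uniform distribution on $A$.

We use Sturm's definition of $\CD(K,N)$, through two of its consequences \cite{S2,BS}. First, compactly supported probability measures $\nu_i=\rho_i\mm$, $i=0,1$, have an optimal coupling $q$ for the cost $\sfd^2$ and a Wasserstein midpoint $\nu_{1/2}$ with
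\begin{equation}\label{eq:cd}
\U(\nu_{1/2})\ge\int\frac{\rho_0(x)^{-1/N}+\rho_1(x')^{-1/N}}{2\cosh(\kappa\,\sfd(x,x')/2)}\,dq(x,x').
\end{equation}
Second, the Bishop--Gromov inequality holds: $\mm(\bar B(x,R))/v(R)$ is nonincreasing in $R$. Here $v(R)=R^N$ if $K=0$, and $v(R)=\int_0^R\sinh^{N-1}(t\sqrt{-K/(N-1)})\,dt$ if $K<0$. In particular $X$ is proper. If some point $x'$ has distance $R>r$ from $x$, then $B(x,r)$ lies in an annulus around $x'$, and so
\begin{equation}\label{eq:annulus}
\mm(B(x,r))\le\Big(1-\frac{v(R-r)}{v(R+r)}\Big)\mm(X).
\end{equation}

We need \eqref{eq:cd} also for singular measures.

\begin{lemma}\label{lem:mid}
Let $\nu_0,\nu_1$ be compactly supported probability measures on a $\CD(K,N)$ space, all of whose optimal couplings are concentrated on $\{\sfd=2h\}$. Then they have a midpoint $\nu_{1/2}$ with
\[
2\cosh(\kappa h)\,\U(\nu_{1/2})\ge\U(\nu_0)+\U(\nu_1).
\]
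\end{lemma}

\begin{proof}
Approximate the singular parts weakly by absolutely continuous measures supported in a fixed ball $B$. This gives $\nu_i^n=\rho_i^n\mm\to\nu_i$ with $\U(\nu_i^n)\ge\U(\nu_i)$. Along a subsequence, the couplings $q^n$ and midpoints given by \eqref{eq:cd} converge to an optimal coupling and a midpoint of $\nu_0,\nu_1$. Thus $q^n(G)\to0$ for $G=\{\sfd\ge2h+\eta\}$ and any $\eta>0$. By H\"older's inequality,
\[
\int_G(\rho_i^n)^{-1/N}dq^n\le\mm(B)^{1/N}q^n(G)^{1-1/N}\to0 .
\]
The claim follows from \eqref{eq:cd} and upper semicontinuity on letting $n\to\infty$ and then $\eta\to0$.
\end{proof}

Let us next describe the coverings that we use. A continuous map $f\colon X\to\T$ with compact support defines the covering
\[
X_f=\{(x,s)\in X\times\R: s+\Z=f(x)\}
\]
of $X$. Each component, with the lifted length distance, is proper and geodesic. Different components are regarded as infinitely far apart. Since $f$ is uniformly continuous, all balls of some fixed radius are evenly and isometrically covered. The construction can therefore be iterated, and the result is again a covering of $X$. Lifted distances and measures are still denoted by $\sfd$ and $\mm$.

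A unit speed curve $\gamma$ is \emph{descending} for a $1$-Lipschitz function $\lambda$ if $\lambda(\gamma_t)=\lambda(\gamma_0)-t$ for all $t$. It is a \emph{descending ray} if it is defined on $[0,\infty)$.

Suppose now that $f$ vanishes outside a compact set $Z$ and is not null-homotopic. Let $p\colon Y\to X$ be a component of $X_f$, and let $F(x,s)=s$. The deck group of $Y$ is generated by an isometry $T$ with $F\circ T=F+k$ for some integer $k\ge1$. Note that $F$ is constant along curves that avoid $p^{-1}(Z)$.

\begin{lemma}\label{lem:busemann}
There are $P>0$ and a $1$-Lipschitz function $u\colon Y\to\R$ with $u\circ T=u+P$ such that a descending ray starts at every point. The continuous function $w$ on $X$ defined by $w\circ p=u-\frac PkF$ satisfies
\begin{equation}\label{eq:w}
\min_Zw+\sfd(\cdot,Z)\le w\le\max_Zw+\sfd(\cdot,Z).
\end{equation}
\end{lemma}

\begin{proof}
The set $Y_0=\{F=1/2\}\subset Y$ is nonempty and compact. Fix $o\in Y_0$ and let $a_j=\sfd(o,T^{-j}o)$. A geodesic from $o$ to $T^{-i-j}o$ meets $T^{-i}Y_0$, so
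\[
a_i+a_j-C\le a_{i+j}\le a_i+a_j,\qquad C=2\operatorname{diam}Y_0 .
\]
Hence $P=\lim a_j/j$ satisfies $jP\le a_j\le jP+C$, and $P>0$ because $a_j\to\infty$. The function
\[
u(y)=\liminf_{j\to\infty}\big(\sfd(y,T^{-j}o)-jP\big)
\]
is finite and $1$-Lipschitz, and $u\circ T=u+P$. Along a sequence realizing the lower limit at $y$, geodesics from $y$ to $T^{-j}o$ subconverge to a descending ray.

If $p(y)\notin Z$, these geodesics first meet $p^{-1}(Z)$ in the compact set $p^{-1}(Z)\cap\{F=F(y)\}$. So the ray meets this set too, at a time at least $\sfd(p(y),Z)$. This gives the first inequality in \eqref{eq:w}. The second follows by lifting a shortest curve from $p(y)$ to $Z$.
\end{proof}

\section{Topological obstructions on branching $\CD(K,N)$ spaces}

We begin with a volume estimate on coverings, from which all the theorems will be derived.

\subsection{Volume along descending curves}

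Let $p\colon Y\to X$ be any covering of a $\CD(K,N)$ space of the kind described above, and let $\lambda\colon Y\to\R$ be $1$-Lipschitz.

\begin{definition}\label{def:adm}
A Borel set $\Omega\subset Y$ is \emph{admissible} for $\lambda$ if the following hold.
\begin{enumerate}[(i)]
\item A descending ray starts at every point of $\Omega$, and every descending curve starting in $\Omega$ stays in $\Omega$.
\item There is $\delta>0$ such that, whenever $y,y'\in\Omega$ and $|\lambda(y)-\lambda(y')|\le\delta$, every geodesic of length at most $\delta$ from $p(y)$ to $p(y')$ lifts to a curve from $y$ to $y'$.
\end{enumerate}
\end{definition}

For example, in Lemma \ref{lem:busemann} the whole of $Y$ is admissible for $u$, with $\delta=P/3$. Indeed, the lift in (ii) ends at some $T^jy'$, and $|j|P\le2\delta$ forces $j=0$.

For compact $A\subset Y$, let $A_s$ be the compact set of endpoints of descending curves of length $s$ starting in $A$.

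\begin{proposition}\label{prop:volume}
If $\Omega$ is admissible and $A\subset\Omega$ is compact, then
\[
\mm(A_s)\ge e^{-N\kappa s}\,\mm(A)\qquad\text{for all }s>0.
\]
\end{proposition}

\begin{proof}
If two sets have disjoint images under $\lambda$, the corresponding sets of endpoints are disjoint. By inner regularity we may therefore assume that $\mm(A)>0$ and $A\subset\{c\le\lambda\le c+\delta/2\}$. Write $s=j_0h$ with $j_0$ an integer and $h\le\delta/4$, and take an integer $M>j_0$.

The set $\Gamma$ of descending curves $[0,Mh]\to Y$ starting in $A$ is compact. By (i) and measurable selection, there are probability measures on $\Gamma$ whose initial point is uniformly distributed on $A$. Among them choose $\Pi$ maximizing $\sum_{j=0}^M\U(\mu_j)$, where $\mu_j$ is the law of $\gamma_{jh}$. We claim that $a_j=\U(\mu_j)$ satisfies
\begin{equation}\label{eq:discrete}
2\cosh(\kappa h)\,a_j\ge a_{j-1}+a_{j+1}\qquad\text{for }0<j<M.
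\end{equation}

The measures $\mu_{j-1}$ and $\mu_{j+1}$ are supported in compact subsets of the slab
\[
\Sigma=\Omega\cap\{c-(j+1)h\le\lambda\le c-(j-1)h+\delta/2\},
\]
on which $\lambda$ varies by at most $\delta$. By (ii), $p$ is injective on $\Sigma$, and so preserves $\mm$ and $\U$ there. Again by (ii),
\[
\lambda(y)-\lambda(y')\le\sfd(p(y),p(y'))\qquad\text{for }y,y'\in\Sigma .
\]
Consequently every coupling $q$ of $p_\sharp\mu_{j-1}$ and $p_\sharp\mu_{j+1}$ has $\int\sfd\,dq\ge2h$. The coupling induced by $\Pi$ has $\sfd\le2h$. By the Cauchy--Schwarz inequality, every optimal coupling is thus concentrated on pairs $(p(y),p(y'))$ with $y,y'\in\Sigma$ and
\[
\sfd(p(y),p(y'))=\lambda(y)-\lambda(y')=2h .
\]

Take the midpoint given by Lemma \ref{lem:mid}. It is the law of the midpoint of a random geodesic whose endpoints are optimally coupled \cite[Chapter 7]{V}. By (ii) each such geodesic lifts to a curve from $y$ to $y'$. The lift is descending, so by (i) it stays in $\Sigma$.

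Glue this random lift to the restrictions of $\Pi$ to $[0,(j-1)h]$ and $[(j+1)h,Mh]$. We obtain a competitor for $\Pi$ in which, among $\mu_0,\dots,\mu_M$, only $\mu_j$ has changed. Maximality and Lemma \ref{lem:mid} give \eqref{eq:discrete}.

Since $a_M\ge0$, the discrete maximum principle applied to \eqref{eq:discrete} yields
\[
a_{j_0}\ge\frac{\sinh(\kappa(Mh-s))}{\sinh(\kappa Mh)}\,a_0 ,
\]
where the quotient is read as $1-s/(Mh)$ if $\kappa=0$. Now $a_0=\mm(A)^{1/N}$ and $a_{j_0}\le\mm(A_s)^{1/N}$. Let $M\to\infty$.
\end{proof}

\subsection{Infinite cyclic covers}

The following statement is the core of Theorem \ref{thm:cyclic}. It needs no assumption on the homotopy type of $X$.

\begin{proposition}\label{prop:cyclic}
Let $X$ be a compact $\CD(0,N)$ space, let $f\colon X\to\T$ be continuous and not null-homotopic, and let $Y$ be a component of $X_f$. Then every continuous $g\colon Y\to\T$ with compact support is null-homotopic.
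\end{proposition}

\begin{proof}
Take $u$, $T$ and $P$ from Lemma \ref{lem:busemann}. As $X$ is compact, $u$ is proper. For a bounded interval $I$, Proposition \ref{prop:volume} shows that $u_\sharp\mm(I-t)$ is nondecreasing in $t$. It is also $P$-periodic, and hence constant. Therefore
\begin{equation}\label{eq:uniform}
u_\sharp\mm=a\mathcal L^1\qquad\text{for some }a\in(0,\infty).
\end{equation}
Adding a constant to $u$, we may assume that $g$ vanishes outside $\{1<u<R\}$ for some $R>1$.

\smallskip
\emph{Step 1: the excess.} Consider the covering $Y_g$ with its deck transformation $S(y,s)=(y,s+1)$, and regard $u$ also as a function on $Y_g$. Put
\[
B=\{(y,0):u(y)\le0\},\qquad
\lambda(z)=\inf_{b\in B}\big(u(b)+\sfd(b,z)\big),\qquad E=\lambda-u\ge0 .
\]
Let $W$ be the union of the components that meet $B$. Then $\lambda$ is finite and $1$-Lipschitz on $W$, and infinite elsewhere.

On $B$ we have $\lambda=u$. On $W\setminus B$, the function $\lambda$ is the distance from the compact set $B\cap\{u=0\}$, because this set contains the boundary of $B$. So a descending ray for $\lambda$ starts at every point of $W$: follow a shortest curve to $B$, and continue with a lifted descending ray for $u$.

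Call $\operatorname{length}(\gamma)-u(\text{end})+u(\text{start})$ the excess of a curve $\gamma$ in $Y$. It is nonnegative and additive under concatenation. The number $E(y,s)$ is the infimum of the excess over curves from $\{u\le0\}$ to $y$ along which a real lift of $g$ increases by $s$. We record three facts.
\begin{enumerate}[(a)]
\item For each $y$ there is $s$ with $E(y,s)=0$. To see this, reverse a descending curve from $y$ to $\{u\le0\}$.
\item If $u(y)\le0$ and $s\ne0$, then $E(y,s)\ge2$, since the curve has to visit $\{u>1\}$.
\item There is $C>0$ with $|s|\le C(1+E(y,s))$ for all $(y,s)\in Y_g$. Indeed, the lift of $g$ changes only between the first and the last visit of the curve to $\{1\le u\le R\}$. The length of that part is at most $R$ plus the excess, and $g$ is uniformly continuous.
\end{enumerate}

\smallskip
\emph{Step 2: a fundamental domain.} Fix $\eps>0$ with $4C\eps<\min\{1,P/3\}$, and let
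\[
\varphi(y)=\inf\{E(y,s)-\eps s:(y,s)\in Y_g\}.
\]
By (a) and (c) we have $\varphi\le C\eps$ and $E(y,s)-\eps s\ge\frac12E(y,s)-C\eps$. Hence only values of $s$ with $E(y,s)\le4C\eps$ are relevant, and by (c) there are finitely many of these. So the infimum is attained. Let $s(y)$ be the \emph{smallest} minimizer and put $E_*(y)=E(y,s(y))$. Using also (b), we get
\begin{equation}\label{eq:Estar}
0\le E_*\le4C\eps,\qquad E_*=0\ \text{ on }\{u\le0\}.
\end{equation}
The function
\[
\Psi(y,s)=u(y)+\varphi(y)+\eps s=\min_{j\in\Z}\big(\lambda(S^j(y,s))-\eps j\big)
\]
is finite and $1$-Lipschitz on $Y_g$. In particular $\varphi$ is continuous. Moreover $\Psi\le\lambda$ and $\Psi\circ S=\Psi+\eps$. With the closed set $\Omega'=\{\Psi=\lambda\}\subset W$, the set
\[
\Omega=\{(y,s(y)):y\in Y\}=\Omega'\setminus\bigcup_{j\ge1}S^j\Omega'
\]
is Borel, and it projects bijectively onto $Y$.

\smallskip
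\emph{Step 3: $\Omega$ is admissible for $\lambda$ and the covering $W\to X$.} Suppose that a descending curve of length $t$ runs from $z\in\Omega$ to $z'$. Then
\[
\Psi(z')\ge\Psi(z)-t=\lambda(z)-t=\lambda(z'),
\]
so $z'\in\Omega'$ and $\Psi(z')=\Psi(z)-t$. If we had $S^{-j}z'\in\Omega'$ for some $j\ge1$, then
\[
\lambda(S^{-j}z)\le\lambda(S^{-j}z')+t=\Psi(z')-\eps j+t=\Psi(S^{-j}z).
\]
This would give $S^{-j}z\in\Omega'$, contrary to $z\in\Omega$. Hence $z'\in\Omega$, which proves (i) of Definition \ref{def:adm}.

For (ii), take $0<\delta<\min\{\eps/2,P/3\}$. Let $z,z'\in\Omega$ lie over $y,y'\in Y$, with $|\lambda(z)-\lambda(z')|\le\delta$. Consider a geodesic of length at most $\delta$ in $X$ between their projections. Its lift to $Y$ from $y$ ends at some $T^jy'$. By \eqref{eq:Estar} we have $|u(y)-u(y')|\le\delta+4C\eps$. Thus $|j|P\le2\delta+4C\eps<P$, and $j=0$. The further lift from $z$ then ends at some $S^iz'$. Since $\Psi=\lambda$ on $\Omega$, we get $|i|\eps\le2\delta<\eps$, and $i=0$.

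\smallskip
\emph{Step 4: counting volume.} Let $\nu=\lambda_\sharp(\mm|_\Omega)=(u+E_*)_\sharp\mm$. Proposition \ref{prop:volume} gives $\nu(I-t)\ge\nu(I)$ for all bounded intervals $I$ and $t>0$. In particular
\[
\nu((0,jt])\le j\,\nu((0,t])\qquad\text{for }t>0,\ j=1,2,\dots
\]
By \eqref{eq:uniform} and \eqref{eq:Estar},
\[
\nu((0,t])=at-\Delta(t),\qquad\text{where }\Delta(t)=\mm(\{u\le t<u+E_*\})\le4C\eps a .
\]
It follows that $j\Delta(t)\le\Delta(jt)\le4C\eps a$ for every $j$. So $\Delta(t)=0$ for all $t>0$, and therefore $E_*=0$ almost everywhere.

Wherever $E_*(y)=0$ we have $-\varphi(y)/\eps=s(y)$, which equals $g(y)$ modulo $\Z$. As $\mm$ has full support, the continuous function $-\varphi/\eps$ is a real lift of $g$ on all of $Y$. Hence $g$ is null-homotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
A homotopy equivalence from $X$ to a finite complex $L$ lifts to a proper homotopy equivalence from $Y$ to an infinite cyclic cover $\tilde L$ of $L$. Also, $Y$ is a cover $X_f$ for a suitable $f$.

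The rational cellular chains $C_*$ of $\tilde L$ are finitely generated free modules over the principal ideal domain $\Lambda=\Q[t,t^{-1}]$. If $H_1(\tilde L;\Q)$ is infinite-dimensional, it has positive rank, so it has a nonzero $\Lambda$-linear map to $\Lambda$. The cycles are a direct summand of $C_1$. Hence this map is induced by a $\Lambda$-linear $\psi\colon C_1\to\Lambda$ vanishing on boundaries.

For a suitable $i$, the coefficient of $t^i$ in $\psi$ is a finitely supported cocycle which is nonzero on $H_1(\tilde L;\Q)$. After clearing denominators it has integer values. It then defines, cell by cell, a map $\tilde L\to\T$ which has compact support and is not null-homotopic. Pulling this map back to $Y$ contradicts Proposition \ref{prop:cyclic}.
\end{proof}

\subsection{Surfaces and four-manifolds}

Let $X$ be as in Theorem \ref{thm:cyclic}. If $b_1(X)>0$, choose a connected infinite cyclic cover $Y$, and let $X_j$ be the intermediate cover of degree $j$. The group $\pi_1(X_j)$ is an extension of $\Z$ by $\pi_1(Y)$, so
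\begin{equation}\label{eq:bounded}
\sup_j b_1(X_j)\le1+\dim H_1(Y;\Q)<\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
A compact connected surface with $\chi(X)<0$ has $b_1(X)>0$, and
\[
b_1(X_j)\ge1-\chi(X_j)=1-j\chi(X)\to\infty .
\]
By \eqref{eq:bounded} it does not admit $\CD(0,N)$.

The surfaces with $\chi\ge0$ are the sphere, the projective plane, the torus, the Klein bottle, the disc, the annulus and the M\"obius band. Each is a convex subset of a complete Riemannian surface of constant nonnegative curvature, and so admits $\CD(0,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Suppose that $\pi_1(X)$ surjects onto the free group of rank two, and compose with a surjection onto $\Z$. The kernel of the composition surjects onto a free group of infinite rank, contrary to Theorem \ref{thm:cyclic}.

Every closed connected oriented four-manifold satisfies $\chi-|\tau|\ge2-2b_1$. This proves the second claim if $b_1(X)=0$. Otherwise apply the inequality to $X_j$, getting $j(\chi-|\tau|)\ge2-2b_1(X_j)$, and use \eqref{eq:bounded}.
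\end{proof}

\subsection{Classes with small support}

Let $X$ be any $\CD(K,N)$ space with $K\le0$, and let $f$, $Z$ and $w$ be as in Lemma \ref{lem:busemann}. Write $Z^R$ for the closed $R$-neighbourhood of $Z$, and put $\omega=\max_Zw-\min_Zw$. We claim that
\begin{equation}\label{eq:support}
\mm(Z^R)\le e^{N\kappa R}\,\mm(Z^\omega)\qquad\text{for all }R>0 .
\end{equation}

Let $A$ be a compact subset of $p^{-1}(Z^R)\cap\{0\le u<P\}$, and consider a descending curve of length $R$ starting in $A$. Outside $p^{-1}(Z)$, the function $w\circ p$ decreases along it at unit speed. If the curve meets $p^{-1}(Z)$, then $w\circ p\le\max_Zw$ at its endpoint. If it does not, the same holds by the upper bound in \eqref{eq:w}. The lower bound in \eqref{eq:w} now gives $p(A_R)\subset Z^\omega$. Since $p$ maps each slab $\{c\le u<c+P\}$ bijectively onto $X$, the claim follows from Proposition \ref{prop:volume} and inner regularity.

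\begin{proof}[Proof of Theorem \ref{thm:open}]
If some map with compact support were not null-homotopic, \eqref{eq:support} with $\kappa=0$ would give $\mm(X)<\infty$. Letting $R\to\infty$ in \eqref{eq:annulus} would then show that balls have measure zero, a contradiction.

For an oriented $n$-manifold, $H_{n-1}(X;\Z)\cong H^1_c(X;\Z)$, and every class in this group is represented by a map into $\T$ with compact support. By the first part, the map has a real lift. If $X$ has one end, the lift equals a fixed integer outside a compact set, so the class is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
After rescaling we may assume that the diameter is $1$ and that $\CD(K,N)$ holds with $KD^2$ in place of $K$. By \eqref{eq:annulus} with $R=1/2$, there is $r=r(K,N)>0$ such that
\begin{equation}\label{eq:r}
\mm(B(x,6r))<e^{-N\kappa}\,\mm(X)\qquad\text{for all }x\in X.
\end{equation}

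We first show that any two loops of length at most $r$ have intersection number zero. Suppose that a loop $\beta$ of length at most $r$ has nonzero intersection number with another such loop. Let $\alpha$ be a shortest loop with $\alpha\cdot\beta\ne0$. It has length at most $r$. It is also simple, since otherwise it would split into two shorter loops, one of which has nonzero intersection number with $\beta$.

By the Schoenflies theorem and orientability, $\alpha$ has a neighbourhood of the form $\alpha\times[-1,1]$. Choose $Z=\alpha\times[-\eta,\eta]$ so thin that each of its points is joined to $\alpha$ inside $\alpha\times[-1,1]$ by a curve of length at most $r$. Let $f$ increase from $0$ to $1$ across $Z$ and vanish elsewhere. Up to sign, the degree of $f$ on a loop is its intersection number with $\alpha$.

Apply Lemma \ref{lem:busemann} to $f$. A lift of $\beta$ joins some $y$ to $T^jy$ with $j\ne0$, so $P\le r$. The annulus $\alpha\times[-1,1]$ lifts homeomorphically to $Y$. The corresponding lift of $Z$ has diameter at most $5r/2$, and $F$ varies by $1$ on it. Hence $\omega\le5r/2+P/k\le7r/2$, and $Z^\omega\subset B(x,6r)$ for $x\in\alpha$. Now \eqref{eq:support} with $R=1$ contradicts \eqref{eq:r}.

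The loops of length at most $r$ therefore span an isotropic subspace $V$ of $H_1(X;\Q)$, and the codimension of $V$ is at least the genus. To bound this codimension, take a maximal $r/10$-separated set. By the Bishop--Gromov inequality it has at most $M=M(K,N)$ points. Join by a geodesic any two of them whose distance is at most $3r/10$.

Every loop is homotopic to a rectifiable one. Cut the latter into arcs of length at most $r/10$, and connect the division points to nearest points of the separated set. This writes its class as the class of a cycle in our graph plus classes of loops of length at most $6r/10$. So the codimension of $V$, and with it the genus, is at most $M^2$.
\end{proof}

\subsection{Final remarks}

None of the covers above was shown to satisfy a curvature-dimension condition. The midpoint inequality was applied only on $X$, but to measures that may fill an entire slab. Thus the proofs use the global condition on $X$, which by \cite{R2} is strictly stronger than the local one.

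The need to stay on $X$ also explains why Theorem \ref{thm:genus} is limited to orientable surfaces. We cannot pass to the orientation cover, and we have not proved a genus bound for nonorientable surfaces when $K<0$.

Finally, the finiteness of $N$ enters Proposition \ref{prop:volume} through the bound $\U\ge0$ at the far end of the transport, where the measure may be singular. The Boltzmann entropy has no such bound, so our argument does not cover $\CD(0,\infty)$.

\end{document}
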